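\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}

\title{Star surgery, rational blow-down, and the two rulings of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Starkston's theorem that infinitely many star surgeries are not sequences of symplectic rational blow-downs, including the classification of the fillings involved. The cap we use is centered on a sphere of square $+2$, so that Gromov's two rulings of $S^2\times S^2$ put it in standard position in one step. The resulting classification also obstructs the rational blow-downs, with no appeal to a list of them. A separate counting argument recovers her theorem that star surgery lowers the Euler characteristic.
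\end{abstract}

\maketitle

\section{Introduction}

Rational blow-down replaces a plumbing of spheres in a $4$-manifold by a rational homology ball. It originates with Fintushel and Stern \cite{FS}, was extended to further plumbings in \cite{P,SSW}, and can be carried out symplectically \cite{Sy,GS}. The star surgery of Karakurt and Starkston \cite{KS} replaces a star-shaped convex plumbing by any other minimal filling of its contact boundary. Here the plumbing is \emph{dually positive}: if it has $k$ arms, its central sphere has square at most $-k-1$ and the others have square at most $-2$. Starkston compared the two operations in \cite{St2}, and first found a feature they have in common.

\begin{theorem}[Starkston]\label{thm:smaller}
Both $\chi$ and $b_2$ strictly decrease under a nontrivial star surgery.
\end{theorem}

For linear plumbings, Bhupal and Ozbagci \cite{BO} had reached every minimal filling from the plumbing by rational blow-downs. The main theorem of \cite{St2} says that this fails for stars.

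\begin{theorem}[Starkston]\label{thm:infinite}
For infinitely many star surgeries, no sequence of symplectic rational blow-downs leads from the plumbing to the filling that replaces it.
\end{theorem}

In its precise form \cite[Theorem 5.1]{St2}, the result concerns plumbings $P_{a,b}$ with $a,b\geq 2$. Each boundary has exactly one other minimal filling, its Euler characteristic is $ab-a-b+2$, and rational blow-downs cannot produce it when $a+b$ does not divide $ab+1$. The original proof gets uniqueness from an isotopy theorem for symplectic line arrangements, and existence from Kirby calculus and a mapping class group relation. The obstruction comes from going through the classification of graphs that can be rationally blown down; see \cite{SSW,BS}. Choi and Park \cite{CP} later found a general obstruction, which needs no divisibility hypothesis. They follow the cap and the star-shaped configuration being removed through a sequence of blow-downs to $\mathbb{C}P^2$, and count multiple points of the resulting line arrangement.

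We prove the precise form for all $a,b\geq 2$ (Theorem \ref{thm:main}) without any of these ingredients. There are two observations. First, the usual cap contains a $(-1)$-sphere, and blowing it down moves the problem from $\mathbb{C}P^2$ to $S^2\times S^2$. The cap becomes a common section of the two rulings together with some fibers. The rulings themselves then give coordinates in which it is standard, so no isotopy has to be constructed. Second, a configuration of symplectic spheres in $P_{a,b}$ is either a chain of $(-2)$-spheres or a star of the same kind as $P_{a,b}$. The classification of fillings therefore applies to such a star as well, and shows that it has no rational ball filling. These two steps occupy Sections \ref{s:unique} and \ref{s:family}. Section \ref{s:euler} is independent of them and proves Theorem \ref{thm:smaller}.

Several of the tools are borrowed. Capping a filling and applying McDuff's theorem is the method of \cite{Mc,L,St1}, and the partitions that index our fillings appear, as homology classes in blow-ups of $\mathbb{C}P^2$, in \cite[\S2.4]{St1}. Straightening a symplectic form by means of two rulings is Gromov's argument \cite{Gr}. The adjunction computation that begins Lemma \ref{l:config} is of the kind made in \cite{L,St1,GGP}. The non-strict inequality behind Theorem \ref{thm:smaller} is due to Kaloti \cite[\S6]{Ka}, and the twist counts that we use for it go back to Plamenevskaya and Van Horn-Morris \cite{PV}.

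\section{Background: caps and holomorphic spheres}\label{s:background}

Fillings are strong symplectic fillings. As in \cite{St2}, they are counted up to symplectomorphism and deformation. A filling is \emph{minimal} if it is not a blow-up. A \emph{divisor} is a connected union of embedded symplectic spheres meeting positively and transversally, without triple points. A deformation of a pair $(X,D)$ is a path of symplectic forms on $X$ for which $D$ remains a divisor. By a \emph{rational blow-down} we mean the replacement of a convex neighborhood of any negative definite divisor by a filling that is a rational homology ball. This includes all the operations considered in \cite{St2}.

Let $\nn=(n_1,\dots,n_d)$ be a tuple of positive integers, with $d\geq 2$. Write $P(\nn)$ for the convex star-shaped plumbing whose central sphere has square $-d-2$ and whose $k$th arm is a chain of $n_k-1$ spheres of square $-2$. Arms may be empty. The dual graph construction \cite{SSW}, \cite[\S\S2.1--2.2]{St1} caps $\partial P(\nn)$ by a plumbing of a $(+1)$-sphere with disjoint spheres of squares $-n_1,\dots,-n_d,-1$. Blowing down the last of these leaves a divisor $D=D_0\cup\dots\cup D_d$ with
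\[
D_0^2=2,\qquad D_0\cdot D_k=1,\qquad D_k^2=-n_k,\qquad D_k\cdot D_{k'}=0\qquad(1\leq k\neq k'\leq d).
\]
We call any such $D$ a \emph{cap divisor of type $\nn$}. We use the following standard facts.

\textbf{(A) Fillings are complements of caps.} A cap divisor $D$ in a closed symplectic $4$-manifold $X$ has a concave neighborhood, after a deformation near $D$, and the complement fills $\partial P(\nn)$. Every filling arises in this way, and deformation equivalent pairs give deformation equivalent fillings.

This correspondence also underlies \cite{St1,St2,CP}. The intersection form of $D$ is nondegenerate and not negative definite, so inflation along $D$ followed by the construction of \cite{GS} gives a concave neighborhood, whose contact boundary depends only on $\nn$ \cite[\S1.2]{LM1}. Both steps can be performed along a path of forms. The boundary agrees with $\partial P(\nn)$ by Gray's theorem, since both contact structures are circle invariant and transverse to the same Seifert fibration.

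\textbf{(B) Blowing down} \cite[\S2]{LM2}. Blow down disjoint exceptional spheres in $X$, each meeting one or two components of a divisor $D$, once each, positively and transversally. Then $(X,D)$ is determined up to deformation by the deformation class of the new pair with the image points marked. A marked smooth point of the divisor can be moved along its component without changing this class.

\textbf{(C) McDuff's theorem} \cite{Mc,LaM}. Let $D_0$ be a symplectic sphere of square $2$ in a closed symplectic $4$-manifold. Blowing down a maximal disjoint collection of exceptional spheres in the complement of $D_0$ gives $S^2\times S^2$ with a product form. Moreover $[D_0]=f_1+f_2$, where $f_1,f_2$ are the classes of the two rulings.

\textbf{(D) Generic almost complex structures} \cite{MS}. Every divisor in a closed symplectic $4$-manifold is $J$-holomorphic for some tame $J$. For generic such $J$, every nonconstant $J$-sphere not contained in the divisor has $c_1\geq 1$. For any tame $J$, the class of an exceptional sphere is a sum of classes of nonconstant $J$-spheres.

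\textbf{(E) Gromov's rulings} \cite[\S2.4]{Gr}, \cite[\S9.4]{MS}. Let $J$ be tamed by a product form on $S^2\times S^2$, and suppose that all nonconstant $J$-spheres have $c_1>0$. Then for $i=1,2$, the $J$-spheres in the class $f_i$ are the fibers of a smooth fibration over a sphere.

\section{Euler characteristics of fillings}\label{s:euler}

\begin{theorem}\label{thm:max}
If $P$ is a dually positive plumbing and $W$ is a minimal filling of $\partial P$ other than $P$, then $\chi(W)<\chi(P)$ and $b_2(W)<b_2(P)$.
\end{theorem}

The proof rests on the familiar fact that a walk around a planar tree passes each edge twice. Write $\tau_\gamma$ for the positive Dehn twist about $\gamma$.

\begin{lemma}\label{l:tour}
Suppose that $\tau_{\gamma_1}\cdots\tau_{\gamma_M}=\tau_{\delta_1}\cdots\tau_{\delta_N}$ on a compact planar surface, where no curve bounds a disk and the $\delta_k$ are disjoint. Then $M\leq N$. If $M=N$, the two lists of curves agree up to order and isotopy.
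\end{lemma}

\begin{proof}
Let $\rho(i,j)$ count the curves in a list that separate the boundary components $i$ and $j$. It is the same for both lists: after capping all other boundary components by disks, it is the image of the product in the mapping class group $\Z$ of the annulus.

Take the tree dual to the $\delta_k$, attach a leaf for each of the $h$ boundary components, and draw it in the plane. Number these leaves by $\Z/h$ in the resulting cyclic order. Each $\delta_k$ separates $i$ from $i+1$ for exactly two values of $i$, and each $\gamma_k$ does so for at least two. Hence
\[
2M\leq\sum_{i\in\Z/h}\rho(i,i+1)=2N.
\]

Suppose that $M=N>0$, so that each $\gamma_k$ also separates exactly two consecutive pairs. We induct on $N+h$. Assume first that some $\delta_k$ is parallel to the boundary component $i$. In either list, the number of curves separating $i$ from both $i-1$ and $i+1$ is
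\[
\tfrac12\bigl(\rho(i-1,i)+\rho(i,i+1)-\rho(i-1,i+1)\bigr).
\]
So some $\gamma_l$ does this. It separates no other consecutive pair, and is therefore parallel to $i$ too. Cancel this central twist and apply the induction hypothesis.

Otherwise, the region cut off by an innermost $\delta_k$ contains an arc $\alpha$ joining two different boundary components, and the product fixes $\alpha$. A positive twist moves every arc weakly to the right \cite{HKM}, and strictly so unless its curve can be isotoped off the arc. Thus every $\gamma_l$ can be isotoped off $\alpha$. The relation then holds in the surface cut along $\alpha$, which has $h-1$ boundary components, and induction applies again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:max} and \ref{thm:smaller}]
By Gay and Mark \cite[Theorem 1.1]{GM}, $P$ is a symplectic Lefschetz fibration with planar fiber $\Sigma$ and disjoint essential vanishing cycles $\delta_1,\dots,\delta_N$, and its boundary open book supports the contact structure. By Wendl \cite{W}, a minimal filling $W$ is deformation equivalent to the Lefschetz fibration given by a factorization of the same monodromy into some number $M$ of positive twists about essential curves. If $W\neq P$, Lemma \ref{l:tour} gives
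\[
\chi(W)=\chi(\Sigma)+M<\chi(\Sigma)+N=\chi(P).
\]
Both fillings have handles of index at most $2$ and a rational homology sphere as boundary, so both satisfy $b_2=\chi-1$. Theorem \ref{thm:smaller} follows because $\chi$ and $b_2$ are additive under gluing along a rational homology sphere.
\end{proof}

\section{Unique deformation classes}\label{s:unique}

Call a partition $\{1,\dots,d\}=A\sqcup B$ \emph{admissible} for $\nn$ if
\[
n_k\geq |B|\ \text{ for }k\in A,\qquad n_k\geq |A|\ \text{ for }k\in B.
\]
The \emph{trivial} partition, in which one part is empty, is always admissible.

An admissible partition gives a filling as follows. Fix an area form $\sigma$ and distinct points $p_1,\dots,p_d$ on $S^2$. In $(S^2\times S^2,\sigma\oplus\sigma)$, with diagonal $\Delta$, consider the divisor
\begin{equation}\label{eq:grid}
\Delta\ \cup\ \bigcup_{k\in A}\bigl(\{p_k\}\times S^2\bigr)\ \cup\ \bigcup_{k\in B}\bigl(S^2\times\{p_k\}\bigr).
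\end{equation}
Blow up the $|A||B|$ points where a vertical sphere meets a horizontal one. Then blow up smooth points of the divisor on the $k$th sphere until its square is $-n_k$, as admissibility allows. This takes $\sum n_k-|A||B|$ blow-ups in all. The proper transform of \eqref{eq:grid} is a cap divisor of type $\nn$, with Euler characteristic $d+2$. By (A), its complement is a filling $W_{A,B}$ of $\partial P(\nn)$, and
\begin{equation}\label{eq:chi}
\chi(W_{A,B})=\sum_k n_k-|A||B|-d+2.
\end{equation}
Exchanging $A$ with $B$, or permuting indices with equal $n_k$, gives the same filling.

\begin{prop}\label{p:classify}
Every minimal filling of $\partial P(\nn)$ is $W_{A,B}$ for some admissible partition.
\end{prop}

\begin{proof}
Cap the filling to get a pair $(X,D)$. By (C), $H_2(X)$ has a basis $f_1,f_2,e_1,\dots,e_N$, where the $e_l$ are exceptional classes and $[D_0]=f_1+f_2$.

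\emph{The partition.} For $k\geq1$ we have $D_k\cdot D_0=1$, so $[D_k]=xf_1+(1-x)f_2-\sum_l y_le_l$ for some integers $x,y_l$. The adjunction formula reads
\[
2x(x-1)+\sum_l y_l(y_l-1)=0.
\]
No term is negative, so $x,y_l\in\{0,1\}$. Thus $[D_k]$ is $f_1$ or $f_2$, minus $n_k$ distinct classes $e_l$. Put $k$ in $A$ in the first case and in $B$ in the second. Since $D_1,\dots,D_d$ are disjoint, two of them share no $e_l$ if they are in the same part, and exactly one if they are in different parts. In particular the partition is admissible.

\emph{Blowing down.} Choose $J$ generic for $D$, as in (D), and write $e_l$ as a sum of classes of $J$-spheres. Each of them pairs nonnegatively with $D_0$, because $D_0^2>0$. Each therefore pairs to zero, because $e_l\cdot D_0=0$. All components of $D$ pair positively with $D_0$, so none of these spheres lies in $D$, and each has $c_1\geq1$. As $c_1(e_l)=1$, there is just one sphere $E_l$. It is simple, and embedded by adjunction.

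By positivity of intersections, the $E_l$ are disjoint from one another and from $D_0$, and each meets each $D_k$ transversally in at most one point. By minimality each meets some $D_k$. Blow them all down to get a pair $(\bar X,\bar D)$, with symplectic form $\bar\omega$. Its intersection form is even, so by (C) it is a product $S^2\times S^2$. The sphere $\bar D_k$ has class $f_1$ for $k\in A$ and class $f_2$ for $k\in B$. The marked points are all the crossings between these two families, together with enough smooth points to make $n_k$ on each $\bar D_k$. By (B) and (A), it remains to show that $(\bar X,\bar D)$ is deformation equivalent to \eqref{eq:grid}.

\emph{Coordinates.} Choose a new $J$, generic for $\bar D$. The components of $\bar D$ have $c_1>0$, so all nonconstant $J$-spheres do, and (E) gives two rulings. By positivity of intersections, $D_0$ is a section of both, and fibers of different rulings meet once, transversally. Identify $D_0$ with $S^2$, preserving orientation, so that $D_0\cap\bar D_k=p_k$. Projecting to $D_0$ along the two rulings defines a diffeomorphism
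\[
(\pi_1,\pi_2)\colon\bar X\longrightarrow S^2\times S^2 .
\]
It takes $D_0$ to the diagonal. Each $\bar D_k$ is the fiber over $p_k$ of one of the rulings, so it takes $\bar D$ exactly to \eqref{eq:grid}.

The splitting $T\bar X=\ker d\pi_1\oplus\ker d\pi_2$ is $J$-invariant. The form $\Omega=\pi_1^*\sigma+\pi_2^*\sigma$ is positive on each summand and makes the two orthogonal, so it tames $J$. Hence every form $(1-s)\bar\omega+s\Omega$ with $0\leq s\leq1$ tames $J$. Since $\bar D$ is $J$-holomorphic, this is the required deformation.
\end{proof}

\section{An infinite family of plumbings with a star surgery but no rational blow-down}\label{s:family}

For $2\leq a\leq b$, Starkston's plumbing $P_{a,b}$ is $P(\nn)$ with $d=a+b$ and
\[
\nn=(\underbrace{b,\dots,b}_{a},\underbrace{a,\dots,a}_{b}).
\]
The next statement contains \cite[Theorem 5.1]{St2}, and hence Theorem \ref{thm:infinite}.

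\begin{theorem}\label{thm:main}
The contact manifold $\partial P_{a,b}$ has exactly two minimal fillings: $P_{a,b}$, and a filling $L_{a,b}$ with $\chi(L_{a,b})=ab-a-b+2$. No rational blow-down can be performed in $P_{a,b}$, even after deforming its symplectic form. In particular, no sequence of rational blow-downs leads from $P_{a,b}$ to $L_{a,b}$.
\end{theorem}

We first determine which divisors a plumbing $P(\nn)$ can contain. The argument uses only $c_1$ and the intersection form, so it is unaffected by deformation.

\begin{lemma}\label{l:config}
A negative definite divisor $C$ in $P(\nn)$ is either a chain of $(-2)$-spheres, or has the graph of $P(m_1,\dots,m_d)$ with $1\leq m_k\leq n_k$ for all $k$.
\end{lemma}

\begin{proof}
Write $u_1,u_2,\dots$ for standard unit vectors. Identify $H_2(P(\nn))$ with the group of tuples $x=(t;x_1,\dots,x_d)$ in which $t\in\Z$ and each $x_k\in\Z^{n_k}$ has coordinate sum $t$. The central sphere is $(1;u_1,\dots,u_1)$. The $r$th sphere of the $k$th arm has $x_k=u_{r+1}-u_r$ and all other entries zero. Checking on this basis gives
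\[
x\cdot x'=-2tt'-\sum_k\langle x_k,x_k'\rangle,\qquad c_1(x)=-dt=-\sum_{k,r}x_{k,r}.
\]
For a symplectic sphere, the adjunction formula $c_1(x)=x\cdot x+2$ becomes
\[
2t^2+\sum_{k,r}x_{k,r}(x_{k,r}-1)=2 .
\]
If $t\neq0$, then all $x_{k,r}$ lie in $\{0,1\}$, so $x=(1;u_{r_1},\dots,u_{r_d})$. Call such a class \emph{central}; it has square $-d-2$. If $t=0$, then $\sum x_{k,r}^2=2$, so $x$ is $u_s-u_r$ in a single slot $k$. This class has square $-2$, and we draw it as an arrow $r\to s$ in the set $\{1,\dots,n_k\}$.

Distinct components of $C$ pair nonnegatively. So no two of its arrows have a common head or a common tail. They form no directed cycle, since the classes in a cycle sum to zero and $C$ is definite. The arrows therefore form disjoint directed paths, which represent disjoint chains of $(-2)$-spheres. If $C$ has no central component, it is one such chain, being connected.

Two central classes pair to at most $-2$, so otherwise $C$ has exactly one central component $(1;u_{r_1},\dots,u_{r_d})$. In slot $k$, it pairs to $-1$ with an arrow entering $r_k$, to $+1$ with an arrow leaving $r_k$, and to $0$ with any other. Since $C$ is connected, every path in slot $k$ must start at $r_k$. So there is at most one path in that slot, and it has at most $n_k-1$ arrows.
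\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A\sqcup B$ be a nontrivial admissible partition for $\nn$, with $|A|\leq|B|$. Every $n_k$ is at least $|A|$, so $|A|\leq a$. Some $n_k$ is at least $|B|$, so $|B|\leq b$. Hence $|A|=a$, $|B|=b$, and $n_k=b$ for $k\in A$. Such a partition exists and is unique up to permuting indices with equal $n_k$. Let $L_{a,b}$ be its filling.

By Proposition \ref{p:classify} and \eqref{eq:chi}, there are at most two minimal fillings. The trivial partition gives $\chi=2ab-a-b+2$, and $L_{a,b}$ has $\chi=ab-a-b+2$. The plumbing $P_{a,b}$ is minimal, because its first Chern class is divisible by $a+b$, and it has the first of these Euler characteristics. The filling $L_{a,b}$ is minimal too, since otherwise it would blow down to a minimal filling with $\chi$ below both values. This proves the first assertion.

Now suppose that a divisor $C\subset P_{a,b}$ can be replaced by a rational homology ball $R$. We consider the two cases of Lemma \ref{l:config}.

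Suppose $C$ is a chain of $q\geq1$ spheres of square $-2$. The number $c_1^2-2\chi-3\operatorname{sign}$ is the same for all fillings of a contact rational homology sphere \cite[\S4]{Go}. It equals $q-2$ for the neighborhood of $C$ and $-2$ for $R$, a contradiction.

Suppose $C$ has the graph of $P(\mm)$, with $m_k\leq n_k$. Since $b_2(R)=0$, the filling $R$ is minimal, so by Proposition \ref{p:classify} it comes from a partition admissible for $\mm$. If the partition is trivial, \eqref{eq:chi} gives $\chi(R)\geq2$. If not, its parts have sizes $a$ and $b$, because it is also admissible for $\nn$. Admissibility for $\mm$ then forces $\sum m_k\geq2ab$, and \eqref{eq:chi} gives
\[
\chi(R)\geq(a-1)(b-1)+1\geq2 .
\]
In both cases this contradicts $\chi(R)=1$.
\end{proof}

\begin{remark}
The last inequality shows why $a\geq2$ is needed. For $a=1$, the plumbing is the Fintushel--Stern chain $(-b-3,-2,\dots,-2)$ of length $b$, and the construction of Section \ref{s:unique} gives a rational homology ball filling of its boundary.
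\end{remark}

\begin{remark}
We assumed nothing about the graph of $C$, nor that $R$ is a Milnor fiber. Theorem \ref{thm:main} therefore also excludes rational blow-downs outside the list used in \cite{St2}, such as those of Beke, Plamenevskaya and Starkston described in \cite[\S5]{CU}.
\end{remark}

\end{document}
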